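\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{defn}{Definition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caM}{\mathcal M}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\title[A Weyl relation and quantization of conductance]{A Weyl relation for anyons in the quantum Hall effect and quantization of conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, Corbelli, Fraas and Ogata proved that the Hall conductance of a gapped, charge-conserving spin system on the plane is rational if there are finitely many types of anyons. We give a short proof, with the same bound on the denominator. It rests on one exact identity: after bounded corrections, the dressed charges of two half planes satisfy the Weyl relation, with the Hall conductance in place of Planck's constant. Quantization follows without braidings, Haag duality, index theory or a computation of transported charge. The same identity gives the braiding statistics of the flux anyon.
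\end{abstract}

\maketitle

\section{Introduction}

An electric field applied to a two-dimensional insulator may drive a current at right angles to itself. The ratio of current to field is the Hall conductance $\kappa$. In units where $e=\hbar=1$, the value of $2\pi\kappa$ measured at low temperature is a rational number. The physical explanation goes back to Laughlin \cite{Laughlin} and to Arovas, Schrieffer and Wilczek \cite{ASW}: a quantum of magnetic flux creates an anyon whose charge and statistics are fixed by $\kappa$.

For interacting lattice systems on a large torus, quantization was proved by Hastings and Michalakis \cite{HM}. There the denominator of $2\pi\kappa$ is the ground state degeneracy, see \cite{Rational}. On the infinite plane, Kapustin and Sopenko \cite{KS} proved integrality for invertible states. Bachmann, Corbelli, Fraas and Ogata \cite{BCFO} then proved rationality, with a denominator at most the number of simple objects in the braided $C^*$-tensor category of \cite{Ogata}. They define a statistical phase in this category, establish its invariance and multiplicativity using approximate Haag duality, and evaluate it through a regularized formula for charge transport.

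Recently Drouot \cite{Drouot} obtained rationality without categories or Haag duality. His finiteness hypothesis is a different one, counting pure states that agree with the ground state far from the origin, and we do not claim that either hypothesis implies the other. He shows that flux insertion produces such states, identifies $\kappa$ with the charge created, and proves that the charge of a local excitation is an integer, namely the index of \cite{BST}.

In this article we prove the theorem of \cite{BCFO} by an argument that needs neither the statistical phase nor the created charge. Take the dressed charges of the upper and of the right half plane. Delete from the first all dressing terms that do not fit into an eastern or a western cone, and from the second all those that do not fit into a northern or a southern cone. These are bounded perturbations, and the two perturbed flows commute exactly. In the ground state representation they are therefore implemented by unitary groups that commute up to a phase, and differentiating at the origin gives
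\begin{equation}\label{eq:weyl}
U_1(s)U_2(t)=e^{i\kappa st}\,U_2(t)U_1(s),\qquad s,t\in\bbR .
\end{equation}
If $p$ flux quanta form a trivial anyon, then $U_2(2\pi p)$ is the product of a northern and a southern operator. Both commute with $U_1(2\pi)$, so $2\pi\kappa p$ is an integer. Beyond standard consequences of the Lieb--Robinson bound, the only estimates are two counts of squares in the lattice.

Several ingredients are borrowed. Dressed charges come from quasi-adiabatic continuation \cite{HW,BMNS}, in the form used in \cite{Anyons,Rational,KS}. The flux automorphism, the way it is moved between cones, the approximation of implementing unitaries by charges of finite regions, and the pigeonhole argument are all in \cite{BCFO}; we prove what we need of them. The relation \eqref{eq:weyl} is a planar relative of the commutation relation between flux operators on a torus \cite{WenNiu,Anyons}, and of the description of $\kappa$ as an obstruction to gauging \cite{AKY}. Its use here parallels Kitaev's argument for free fermions, in which the determinant of a multiplicative commutator is evaluated in two ways \cite{Kitaev,EF}. What we add is the exact relation \eqref{eq:weyl} and the deduction of quantization and statistics from it.

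\section{Setting and results}

Let $\caA$ be the quasi-local algebra of a spin system on $\bbZ^2$ with a fixed matrix algebra at each site. For $\Gamma\subset\bbR^2$, let $\caA_\Gamma$ be the subalgebra of the sites in $\Gamma$, and $\bbE_\Gamma$ the trace-preserving conditional expectation onto it. Subsets of the plane are identified with the sites they contain. A \emph{box} of radius $n\geq0$ is a set $B_n(y)=\{x\in\bbZ^2:|x-y|_\infty\le n\}$. We write $B_L=B_L(0)$ and $\Gamma_L=\Gamma\cap B_L$. Conventions on interactions are collected in Appendix~\ref{app}.

The Hamiltonian $h$ is uniformly bounded and of finite range. We group its terms as $\sum_y h_y$, with $h_y\in\caA_{B_r(y)}$ for a fixed $r\ge1$, and denote its dynamics by $\tau^h$.

\begin{assum}\label{a:gap}
The state $\omega$ is a gapped ground state of $\tau^h$: for some $g>0$, we have $\omega(a^*[h,a])\ge g\,\omega(a^*a)$ for every local $a$ with $\omega(a)=0$.
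\end{assum}

Let $(\caH,\pi,\Omega)$ be the GNS triple of $\omega$. It is standard \cite{BR,Tasaki} that $\pi$ is irreducible, and that $\tau^h_t$ is implemented by $e^{itH}$, where $\ker H=\mathbb C\Omega$ and $H\ge g$ on $\Omega^\perp$.

\subsection{Superselection sectors}

With $e_\beta=(\cos\beta,\sin\beta)$, a \emph{cone} is a set
\[
\Lambda_{b,\vartheta,\varphi}=\{b+te_\beta:\ t>0,\ |\beta-\vartheta|<\varphi\},\qquad b\in\bbR^2,\quad 0<\varphi<\pi .
\]
Its \emph{axis} is the ray from $b$ in the direction $e_\vartheta$.

\begin{defn}
A representation $\sigma$ of $\caA$ on $\caH$ satisfies the \emph{superselection criterion} if, for every cone $\Lambda$, the restrictions of $\sigma$ and $\pi$ to $\caA_{\Lambda^c}$ are unitarily equivalent. It is \emph{localized} in $\Lambda$ if these restrictions are equal.
\end{defn}

\begin{assum}\label{a:haag}
Approximate Haag duality \cite[Definition 1.1]{Ogata} holds for $\pi$.
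\end{assum}

Under Assumptions \ref{a:gap} and \ref{a:haag}, the representations that satisfy the criterion and are localized in $\Lambda_0=\Lambda_{0,\pi/2,5\pi/8}$ are the objects of a braided $C^*$-tensor category $\caM$, with intertwiners as morphisms \cite{Ogata}. The classes of simple objects are thus the unitary equivalence classes of irreducible representations satisfying the criterion. Assumption~\ref{a:haag} and the structure of $\caM$ are used only in Section~\ref{sec:braid}.

\subsection{Charge conservation}

Each site carries a self-adjoint charge $q_x\in\caA_{\{x\}}$ with integer spectrum, and $\sup_x\|q_x\|<\infty$. For finite $\Gamma$ we put $Q_\Gamma=\sum_{x\in\Gamma}q_x$.

\begin{assum}\label{a:charge}
Every term of $h$ commutes with $Q_\Gamma$ whenever the finite set $\Gamma$ contains its support.
\end{assum}

\subsection{Results}

The Hall conductance $\kappa$ is defined in \eqref{eq:kappa} and the braiding statistics $\theta$ in \eqref{eq:theta}. Both definitions are those of \cite{BCFO}, and we number the two theorems as they are numbered there.

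\begin{thm}[Existence of anyons]\label{thm:anyon}
Under Assumptions \ref{a:gap}--\ref{a:charge}, the category $\caM$ has a simple object $\sigma$ with $\theta(\sigma,\sigma)=e^{-i(2\pi)^2\kappa}$.
\end{thm}

The main theorem is the second one. Our proof of it does not use the first.

\begin{thm}[Quantization of Hall conductance]\label{thm:hall}
Let Assumptions \ref{a:gap} and \ref{a:charge} hold. If the irreducible representations satisfying the superselection criterion fall into $p'<\infty$ equivalence classes, then
\[
2\pi\kappa\in\bbZ/p\qquad\text{for some integer } 1\le p\le p'.
\]
\end{thm}

When Assumption~\ref{a:haag} holds as well, $p'$ is the number of classes of simple objects of $\caM$, and this is \cite[Theorem 2]{BCFO}.

\subsection{Outline}

Section~\ref{sec:hall} defines $\kappa$. Section~\ref{sec:flux} constructs the groups $U_1,U_2$ and the flux sectors, and proves \eqref{eq:weyl}. Theorem~\ref{thm:hall} is deduced in Section~\ref{sec:quant}, and Theorem~\ref{thm:anyon} in Section~\ref{sec:braid}. Assumptions \ref{a:gap} and \ref{a:charge} are in force throughout.

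\section{Definition of Hall conductance}\label{sec:hall}

Fix a real function $w$, decaying faster than any power, such that $\int w(t)e^{i\xi t}dt=1/(i\xi)$ for $|\xi|\ge g$; see \cite{BMNS} for an example. For $\Gamma\subset\bbZ^2$ and $y\in\bbZ^2$, let
\[
k^\Gamma(y)=\int w(t)\,\tau^h_t\big(i[h_y,Q_{\Gamma\cap B_r(y)}]\big)\,dt .
\]
We expand this operator as a telescoping sum over the boxes centred at $y$:
\[
k^\Gamma_{B_r(y)}=\bbE_{B_r(y)}k^\Gamma(y),\qquad
k^\Gamma_{B_n(y)}=\big(\bbE_{B_n(y)}-\bbE_{B_{n-1}(y)}\big)k^\Gamma(y)\quad(n>r).
\]
Smaller boxes carry no term. The interaction $k^\Gamma$ so obtained has three properties.
\begin{itemize}
\item[(K1)] If $Z$ has radius $n$, then $\|k^\Gamma_Z\|\le f(n)$, where $f$ decays faster than any power and does not depend on $\Gamma$.
\item[(K2)] $k^\Gamma_Z$ depends only on $\Gamma\cap Z$, and $k^{\Gamma^c}=-k^\Gamma$. In particular, $k^\Gamma_Z=0$ unless $Z$ meets both $\Gamma$ and $\Gamma^c$.
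\item[(K3)] $[k^\Gamma_Z,Q_Z]=0$.
\end{itemize}
For (K1), split the integral at $|t|=n/2v$ and use the Lieb--Robinson bound \eqref{eq:LR} for short times and the decay of $w$ for long times. Property (K2) follows from $[h_y,Q_{B_r(y)}]=0$. Property (K3) holds because the global $U(1)$ action fixes $[h_y,Q_{\Gamma\cap B_r(y)}]$ and commutes with $\tau^h$ and with the conditional expectations.

Let $\Gamma^1=\{x_2\ge0\}$ and $\Gamma^2=\{x_1\ge0\}$ be the upper and the right half plane. The Hall conductance is
\begin{equation}\label{eq:kappa}
\kappa=\sum_{Z,Z'}\omega\big(i[k^{\Gamma^1}_Z,k^{\Gamma^2}_{Z'}]\big).
\end{equation}
A nonzero term requires intersecting boxes, one meeting each coordinate axis. If their radii are $n$ and $n'$, both lie within distance $O(n+n')$ of the origin. So the series converges absolutely, by (K1). It therefore resums to $\sum_{y,y'}\omega(i[k^{\Gamma^1}(y),k^{\Gamma^2}(y')])$. The series in \cite{BCFO}, where the same operators are distributed over boxes slightly differently, resums to the same expression.

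The \emph{dressed charge} of $\Gamma$ is the interaction $\bar q^\Gamma=q|_\Gamma-k^\Gamma$. For finite $\Gamma$, its terms add up to an element $\bar Q_\Gamma\in\caA$. The gap enters through the following well-known fact.

\begin{lem}\label{lem:dressed}
If $\Gamma$ is finite, then $\pi(\bar Q_\Gamma)\Omega=\omega(Q_\Gamma)\Omega$. For arbitrary $\Gamma$, any box $Z$ and any $a\in\caA_Z$,
\begin{equation}\label{eq:inv}
\sum_{Z'}\omega\big([k^\Gamma_{Z'},a]\big)=\omega\big([Q_{\Gamma\cap Z},a]\big).
\end{equation}
\end{lem}

\begin{proof}
For finite $\Gamma$ we have $\sum_yk^\Gamma(y)=\int w(t)\,\partial_t\tau^h_t(Q_\Gamma)\,dt$. By the spectral theorem, this operator maps $\Omega$ to
\[
\int w(t)\,iHe^{itH}\pi(Q_\Gamma)\Omega\,dt=\pi(Q_\Gamma)\Omega-\omega(Q_\Gamma)\Omega ,
\]
which is the first claim. For arbitrary $\Gamma$ it follows that $\omega([\bar Q_{\Gamma_L},a])=0$. Letting $L\to\infty$ gives \eqref{eq:inv}, by (K1), (K2) and dominated convergence.
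\end{proof}

\section{Unitaries and sectors associated with the $U(1)$ symmetry}\label{sec:flux}

For a set $\Gamma$ and a cone $C$, define the flux automorphism
\[
\rho_{\Gamma,C}=\tau^{\bar q^\Gamma|_C}_{2\pi}.
\]
It acts trivially on $\caA_{C^c}$ and, by (K2), depends on $\Gamma$ only through $\Gamma\cap C$.

Let $\partial\Gamma$ consist of the endpoints of the lattice edges joining $\Gamma$ to $\Gamma^c$. A triple $(\Gamma;C,C')$ is a \emph{cut} if $C$ and $C'$ are disjoint cones and $\partial\Gamma$ lies within a bounded distance of the union of their axes. Given a cut, let $\caZ$ be the family of boxes that meet both $\Gamma$ and $\Gamma^c$ and are contained in neither cone.

A box in $\caZ$ of radius $n$ contains some $x\in\partial\Gamma$, which is close to the axis of one of the cones. The distance from $x$ to the complement of that cone is at least $c|x|-c'$ for constants $c,c'>0$, and so $|x|=O(n)$. Hence $\caZ$ contains $O(n^2)$ boxes of radius $n$, and
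\begin{equation}\label{eq:count}
\sum_{Z\in\caZ}f(\text{radius of }Z)<\infty .
\end{equation}
Deleting from $\bar q^\Gamma$ the terms indexed by $\caZ$ is therefore a bounded perturbation. We denote the remaining interaction and the perturbation by
\[
\Phi=q|_\Gamma-k^\Gamma|_C-k^\Gamma|_{C'},\qquad R=\sum_{Z\in\caZ}k^\Gamma_Z\in\caA .
\]

\begin{prop}\label{prop:cut}
For each cut there is a unitary group $U(t)=e^{itG}$ on $\caH$, with $G$ self-adjoint, such that
\begin{enumerate}
\item[(i)] $\Omega$ is in the domain of $G$, and $G\Omega=\pi(R)\Omega$;
\item[(ii)] $\Ad U(t)\circ\pi=\pi\circ\tau^\Phi_t$, and in particular
\begin{equation}\label{eq:pair}
\Ad U(2\pi n)\circ\pi=\pi\circ\rho_{\Gamma,C}^n\circ\rho_{\Gamma,C'}^n,\qquad n\in\bbZ;
\end{equation}
\item[(iii)] $U(2\pi)$ belongs to both $\pi(\caA_{\Gamma\cup C\cup C'})''$ and $\pi(\caA_{\Gamma^c\cup C\cup C'})''$.
\end{enumerate}
\end{prop}

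\begin{proof}
Put $X_L=\pi(\bar Q_{\Gamma_L})-\omega(Q_{\Gamma_L})$. By Lemma~\ref{lem:dressed}, $X_L\Omega=0$. Hence, by \eqref{eq:limit},
\[
e^{itX_L}\pi(a)\Omega=\pi\big(\Ad e^{it\bar Q_{\Gamma_L}}(a)\big)\Omega\longrightarrow\pi\big(\tau_t^{\bar q^\Gamma}(a)\big)\Omega,\qquad a\in\caA .
\]
So $e^{itX_L}$ converges strongly to a strongly continuous unitary group $e^{itX}$ that fixes $\Omega$. We set $G=X+\pi(R)$, and (i) holds.

Let $R_L=\sum_{Z\in\caZ}k^{\Gamma_L}_Z$. Then $R_L\to R$ in norm, by (K1), (K2) and \eqref{eq:count}. The Dyson series for a bounded perturbation now converges strongly term by term, and gives
\begin{equation}\label{eq:strong}
e^{it(X_L+\pi(R_L))}\longrightarrow U(t)\qquad\text{strongly}.
\end{equation}
Up to an additive constant, the generator on the left is the image under $\pi$ of
\begin{equation}\label{eq:finite}
\bar Q_{\Gamma_L}+R_L=Q_{\Gamma_L}-\sum_{Z\notin\caZ}k^{\Gamma_L}_Z .
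\end{equation}
On boxes inside $B_L$, the terms of \eqref{eq:finite} are those of $\Phi$. Thus \eqref{eq:strong} and \eqref{eq:limit} give the first part of (ii). Equation \eqref{eq:pair} follows because $\Phi$ is the sum of $\bar q^\Gamma|_C$, $\bar q^\Gamma|_{C'}$ and $q|_{\Gamma\setminus(C\cup C')}$. These have disjoint supports, and the flow of the last is trivial at time $2\pi$.

A box that contributes to the sum in \eqref{eq:finite} meets $\Gamma$ and is not in $\caZ$, so it lies in $\Gamma$, in $C$ or in $C'$. By \eqref{eq:strong}, $U(t)\in\pi(\caA_{\Gamma\cup C\cup C'})''$ for all $t$. Finally, $(\Gamma^c;C,C')$ is also a cut; let $U'$ be its group. Its interaction is $q-\Phi$ by (K2), and $q$ commutes with $\Phi$ by (K3). Hence $\tau^{q-\Phi}_{-2\pi}=\tau^\Phi_{2\pi}$. As $\pi$ is irreducible, $U(2\pi)$ is a scalar multiple of $U'(-2\pi)\in\pi(\caA_{\Gamma^c\cup C\cup C'})''$.
\end{proof}

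We apply this to four disjoint cones pointing north, south, east and west:
\[
N=\Lambda_{0,\frac\pi2,\frac\pi8},\quad S=\Lambda_{0,\frac{3\pi}2,\frac\pi8},\quad
E=E_m=\Lambda_{(m,0),0,\frac\pi8},\quad W=W_l=\Lambda_{(-l,0),\pi,\frac\pi8}.
\]
Here $l,m\ge0$ are arbitrary, and $l=m=0$ suffices for Theorem~\ref{thm:hall}. Note that
\begin{equation}\label{eq:incl}
N\subset\Gamma^1,\qquad S\subset(\Gamma^1)^c,\qquad E\subset\Gamma^2,\qquad W\subset(\Gamma^2)^c .
\end{equation}
The objects attached to the cut $(\Gamma^1;E,W)$ carry the index $1$, and those attached to $(\Gamma^2;N,S)$ the index $2$.

\begin{prop}[Weyl relation]\label{prop:weyl}
The groups $U_1$ and $U_2$ satisfy \eqref{eq:weyl}.
\end{prop}

\begin{proof}
By (K3) and \eqref{eq:incl}, a term of $k^{\Gamma^2}$ in $N$ or $S$ commutes with the charge of $\Gamma^1$, and a term of $k^{\Gamma^1}$ in $E$ or $W$ commutes with the charge of $\Gamma^2$. Terms in different cones commute as well. Hence $\Phi_1$ and $\Phi_2$ commute, and so do their flows. By irreducibility, $U_1(s)U_2(t)=c(s,t)U_2(t)U_1(s)$ for a phase $c(s,t)$. This phase is continuous, and multiplicative in each variable, so $c(s,t)=e^{i\lambda st}$ with $\lambda\in\bbR$. In particular
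\[
\langle U_1(-s)\Omega,U_2(t)\Omega\rangle=e^{i\lambda st}\langle U_2(-t)\Omega,U_1(s)\Omega\rangle .
\]
By Proposition~\ref{prop:cut}(i) we may apply $\partial_s\partial_t$ at $s=t=0$. The result is $-\omega(R_1R_2)=i\lambda-\omega(R_2R_1)$, that is,
\[
\lambda=\omega\big(i[R_1,R_2]\big).
\]

View the terms of \eqref{eq:kappa} as a matrix with rows $Z$ and columns $Z'$. Then $\lambda$ is the sum of the entries left after deleting the rows with $Z$ inside $E$ or $W$ and the columns with $Z'$ inside $N$ or $S$. Each deleted row sums to zero by \eqref{eq:inv} and (K3), since $\Gamma^2\cap Z$ is either $Z$ or empty. So does each deleted column, for the same reason. An entry deleted twice vanishes, since then $Z\cap Z'=\emptyset$. Therefore $\lambda=\kappa$.
\end{proof}

From now on we write $\rho=\rho_{\Gamma^2,N}$ and $\tilde\rho=\rho_{\Gamma^2,S}$.

\begin{lem}\label{lem:sector}
For every $n\in\bbZ$, the representation $\pi\circ\rho^n$ is irreducible and satisfies the superselection criterion.
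\end{lem}

\begin{proof}
It is irreducible because $\rho$ is an automorphism. A given cone $\Lambda$ contains a narrow cone $C'$ that is disjoint from one of $N$ and $S$; call that one $C$. By \eqref{eq:pair}, $\pi\circ\rho^n\simeq\pi\circ\tilde\rho^{-n}$. In either case, then, $\pi\circ\rho^n\simeq\pi\circ\rho_{\Gamma^2,C}^{j}$ with $j=\pm n$.

The axis of $C$ and the ray from $0$ in the direction of the axis of $C'$ divide the plane into two closed wedges. The second ray does not enter $C$, so one of these wedges, $\Gamma$, satisfies $\Gamma\cap C=\Gamma^2\cap C$. The triple $(\Gamma;C,C')$ is a cut, and \eqref{eq:pair} gives
\[
\pi\circ\rho_{\Gamma^2,C}^{j}=\pi\circ\rho_{\Gamma,C}^{j}\simeq\pi\circ\rho_{\Gamma,C'}^{-j}.
\]
The last representation agrees with $\pi$ on $\caA_{\Lambda^c}$.
\end{proof}

\section{Quantization of Hall conductance}\label{sec:quant}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
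By Lemma~\ref{lem:sector}, two of the representations $\pi\circ\rho^n$, $0\le n\le p'$, are equivalent. Hence there are an integer $1\le p\le p'$ and a unitary $V$ with $\Ad V\circ\pi=\pi\circ\rho^p$. Put $\tilde V=V^*U_2(2\pi p)$. By \eqref{eq:pair}, $\Ad\tilde V\circ\pi=\pi\circ\tilde\rho^{\,p}$. Since $\rho$ is trivial outside $N$ and $\tilde\rho$ is trivial outside $S$,
\[
V\in\pi(\caA_{N^c})',\qquad \tilde V\in\pi(\caA_{S^c})'.
\]
On the other hand, Proposition~\ref{prop:cut}(iii) and \eqref{eq:incl} give
\[
U_1(2\pi)\in\pi(\caA_{N^c})''\cap\pi(\caA_{S^c})''.
\]
So $U_1(2\pi)$ commutes with $V\tilde V=U_2(2\pi p)$. By \eqref{eq:weyl}, $e^{i(2\pi)^2p\kappa}=1$, which means that $2\pi\kappa\in\bbZ/p$.
\end{proof}

\section{Braiding statistics}\label{sec:braid}

We now add Assumption~\ref{a:haag}. Let $\caC$ be the family of cones whose closed range of directions avoids $[5\pi/4,7\pi/4]$, and let $\caB$ be the norm closure of $\bigcup_{\Lambda\in\caC}\pi(\caA_\Lambda)''$. The following facts from \cite{Ogata} underlie the definition of $\caM$.
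\begin{enumerate}
\item[(a)] For $\Lambda=\Lambda_{b,\vartheta,\varphi}\in\caC$ we have $\pi(\caA_{\Lambda^c})'\subset\caB$. Moreover, for small $\eta>0$, every unitary in $\pi(\caA_{\Lambda^c})'$ lies within distance $\delta(m)$ of $\pi(\caA_{\Lambda_{b-me_\vartheta,\vartheta,\varphi+\eta}})''$. Here $\delta$ depends only on $\varphi$ and $\eta$, and $\delta(m)\to0$ as $m\to\infty$ \cite[Lemmas 2.4 and 2.5]{Ogata}.
\item[(b)] For each object $\sigma$ there is a unique $*$-endomorphism $T_\sigma$ of $\caB$ that satisfies $T_\sigma\circ\pi=\sigma$ and is $\sigma$-weakly continuous on $\pi(\caA_\Lambda)''$ for every $\Lambda\in\caC$.
\item[(c)] If $\sigma$ is localized in $N$ and $\sigma'$ is any object, their braiding is the norm limit $\epsilon(\sigma,\sigma')=\lim_{l\to\infty}V_l^*T_\sigma(V_l)$, where $V_l$ is any unitary for which $\Ad V_l\circ\sigma'$ is localized in $W_l$.
\end{enumerate}
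The braiding statistics of \cite{BCFO} is
\begin{equation}\label{eq:theta}
\theta(\sigma,\sigma')=\lim_{m\to\infty}\epsilon(\sigma,\sigma'_m),
\end{equation}
where $\sigma'_m$ is equivalent to $\sigma'$ and localized in $E_m$. In the case that we need, the proof below also shows that the limit exists and is the same for all choices.

\begin{proof}[Proof of Theorem~\ref{thm:anyon}]
By Lemma~\ref{lem:sector}, $\sigma=\pi\circ\rho$ is a simple object, localized in $N$. Fix $l,m\geq0$, and put $u=U_1(2\pi)$ and $v=U_2(2\pi)$. The set $\Delta=\Gamma^1\cup E\cup W$ is disjoint from $S$ and contained in $\Lambda_{(0,-1),\pi/2,5\pi/8}\in\caC$. By \eqref{eq:pair}, $T_\sigma$ and $\Ad v$ agree on $\pi(\caA_\Delta)$. By (b) they agree on $\pi(\caA_\Delta)''$, which contains $u$. The Weyl relation then gives
\[
u^*T_\sigma(u)=u^*vuv^*=e^{-i(2\pi)^2\kappa}.
\]

Equation \eqref{eq:pair} for the cut $(\Gamma^1\cap\Gamma^2;N,E)$ shows that $\sigma\simeq\pi\circ\rho_{\Gamma^1,E}^{-1}$. Hence any $\sigma_m\simeq\sigma$ localized in $E=E_m$ has the form $\Ad Y_m\circ\pi\circ\rho_{\Gamma^1,E}^{-1}$, with a unitary $Y_m\in\pi(\caA_{E^c})'$. By \eqref{eq:pair} for $(\Gamma^1;E,W)$, the representation $\Ad(uY_m^*)\circ\sigma_m=\pi\circ\rho_{\Gamma^1,W}$ is localized in $W=W_l$. We may therefore take $V_l=uY_m^*$ in (c), and find
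\[
\epsilon(\sigma,\sigma_m)=e^{-i(2\pi)^2\kappa}\,Y_mT_\sigma(Y_m)^*.
\]
By (a), the distance from $Y_m$ to $\pi(\caA_{\Lambda_{0,0,\pi/6}})''$ tends to zero. On this algebra $T_\sigma$ is the identity, by (b), because the cone is disjoint from $N$. Thus $Y_mT_\sigma(Y_m)^*\to1$ in norm.
\end{proof}

\appendix

\section{Interactions and their dynamics}\label{app}

For the finite-range Hamiltonian $h$ we use the Lieb--Robinson bound in the following form \cite{NSY}. There are constants $c,v>0$ such that
\begin{equation}\label{eq:LR}
\big\|\tau^h_t(a)-\bbE_{B_n(y)}\tau^h_t(a)\big\|\le c\,\|a\|\,e^{v|t|-n},\qquad a\in\caA_{B_r(y)} .
\end{equation}

An \emph{interaction} $\Phi$ assigns to each box $Z$ a self-adjoint $\Phi_Z\in\caA_Z$, with $\|\Phi_Z\|\le f(n)$ if $Z$ has radius $n$, for some $f$ decaying faster than any power. The charge $q$ is an interaction supported on boxes of radius $0$. The restriction $\Phi|_\Gamma$ keeps the terms with $Z\subset\Gamma$. We use one result on dynamics, namely its existence and its continuity in the interaction.

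\begin{thm*}[{\cite[Theorems 3.5 and 3.8]{NSY}}]
Each interaction $\Phi$ generates a strongly continuous group $\tau^\Phi$ of automorphisms of $\caA$ with the following property. Let $\Phi^L$, $L\ge1$, be interactions with a common bound $f$, such that $\sum_Z\|\Phi^L_Z\|<\infty$ and $\Phi^L_Z=\Phi_Z$ for $Z\subset B_L$. Then, in norm,
\begin{equation}\label{eq:limit}
\tau^\Phi_t(a)=\lim_{L\to\infty}\Ad\exp\Big(it\sum_Z\Phi^L_Z\Big)(a),\qquad a\in\caA,\ t\in\bbR .
\end{equation}
\end{thm*}

The hypotheses of \cite{NSY} are met with the $F$-function $F(n)=(1+n)^{-3}$, since a site belongs to only $(2n+1)^2$ boxes of radius $n$.

We say that $\Phi$ and $\Psi$ \emph{commute} if $\sum_{Z\subset B_L}\Phi_Z$ and $\sum_{Z\subset B_L}\Psi_Z$ commute for every $L$. Three consequences of \eqref{eq:limit}, with $\Phi^L=\Phi|_{B_L}$, were used above. Commuting interactions generate commuting flows, and then $\tau^{\Phi+\Psi}_t=\tau^\Phi_t\circ\tau^\Psi_t$. The flow of $\Phi|_\Gamma$ is trivial on $\caA_{\Gamma^c}$. The flow of $q|_\Gamma$ is the identity at time $2\pi$, because the charges have integer spectrum.

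\end{document}
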